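\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\theoremstyle{plain}
  \newtheorem{thm}{Theorem}
  \newtheorem{prop}{Proposition}
\theoremstyle{definition}
  \newtheorem*{rem}{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CA}{\mathcal{CA}}
\newcommand{\SA}{\mathcal{SA}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{A contracting homotopy for $D\g$ and current groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alekseev and \v Severa attached to a Lie algebra $\g$ a differential graded Lie
algebra $D\g$, which extends the Cartan calculus by higher contractions, and
proved that it is acyclic. We give a short proof of this theorem by writing down
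a contracting homotopy. The argument uses only the universal property of a free
Lie algebra and Euler's identity. It applies to every Lie algebra in
characteristic zero, of finite or infinite dimension.

From the homotopy and one character of $D\g$ we then derive their two theorems
on current groups: the description of the Chern--Weil class as a lifting
obstruction, and the computation of the central extension over a sphere.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the differential graded Lie algebra (DGLA) $D\g$ of Alekseev
and \v Severa \cite{AS} and the current groups built from it.

Our main result is a simple proof that $D\g$ is acyclic (see Theorem
\ref{thm:acyclic}). This is Theorem 1 of \cite{AS}. Among the several theorems
of that paper we regard it as the main one: it identifies the two current
algebras $\CA(M,D\g)$ and $\SA(M,D\g)$, and the topological applications depend
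on it.

The difficulty lies in the free Lie algebra $\LL\subset D\g$ generated by
$S^+\g$. With the leading part of the differential, $\LL$ is the Harrison
complex of a symmetric coalgebra. Its cohomology has been known since the work
of Barr \cite{Barr} and Quillen \cite{Quillen}, and the answer expresses the
Koszul duality of commutative and Lie algebras \cite{GK}. The usual proof has
two stages. One first computes the cohomology of the tensor algebra $T(S^+\g)$,
and then extracts that of $\LL$ by the Poincar\'e--Birkhoff--Witt theorem. In
\cite{AS} the first stage follows Drinfeld \cite{Dr} and uses a triangulated
cube with its action of the symmetric group (see also \cite{SW}). In
\cite[Appendix B]{DR} it uses the Hochschild--Kostant--Rosenberg theorem.
Explicit homotopies for the first stage can be found in
\cite{dWL,Getzler,Vergne}. The closest to ours is that of De Wilde and Lecomte
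\cite{dWL}, studied further by Getzler \cite{Getzler}, which connects the Euler
operator to an operator made of shuffles.

We use neither stage. Differentiating the quadratic equation
$\partial i=[i,i]/2$, which defines the complex $\LL$, gives the linear equation
$\partial j=[i,j]$. Let $E$ be the free module generated by a solution of the
linear equation. By Euler's identity, $\LL$ is a retract of $E$. Outside weight
one, $E$ is contracted by joining the last two letters of a word. The retraction
is a variant of the Dynkin--Specht--Wever lemma (see \cite{Reut}), written with
a derivation in the manner of Fox's free calculus, and the contraction is the
standard one of a one-sided cobar construction. Passing from Lie words to
associative words by marking an input is also familiar in operad theory (see
e.g.\ \cite{Kh}). What we contribute is this combination, which we have not seen
in the literature.

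We also reprove the two topological results announced in the abstract of
\cite{AS}, which are Theorems 8 and 9 there. An invariant polynomial $p$ of
degree $n$ defines a central extension $D_p\g$ of $D\g$, and the two DGLAs give
sheaves of groups $D_pG$ and $DG$. Torsors over $DG$ correspond to principal
$G$-bundles, and the obstruction to lifting them to $D_pG$ is the Chern--Weil
class (see Theorem \ref{thm:torsor}). Over the sphere $S^{2n-3}$, the associated
groups of paths form a central extension whose kernel is $\R$ modulo spherical
periods (see Theorem \ref{thm:sphere}). Here we keep the elements $\Phi$ and
$\mu$ of \cite{AS} and the outline of the arguments given there. The saving is
that a single character $\chi$ replaces the extended gauge groupoid and the
parametrizations of the two groups. No result of \cite{AS} is assumed.

Section 2 contains the whole proof of acyclicity. Section 3 describes the groups
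$DG(M)$ and $D_pG(M)$ and their torsors, and Section 4 treats spheres.

\section{The DGLA $D\g$ and its contraction}

In this section $\g$ is any Lie algebra over a field of characteristic zero.

\subsection{Definition and statement}
Let $\LL$ be the free graded Lie algebra on $S^+\g=\bigoplus_{k\geq1}S^k\g$. For
$u\in S^k\g$, the generator $\I(u)$ has degree $1-2k$ and \emph{weight} $k$. The
adjoint action of $\g$ extends to $\LL$, and $D\g=\g\ltimes\LL$. The copy $l(x)$
of $x\in\g$ in $D\g$ has degree and weight zero. With
$i(x)=\sum_{k\geq1}\I(x^k)$, the differential is given by
\begin{equation}\label{eq:d}
 d\,l(x)=0,\qquad d\,i(x)=\tfrac12[i(x),i(x)]+l(x).
\end{equation}
Such formulas are read separately in each degree in $x$. By polarization, they
specify linear maps on the spaces $S^k\g$.

\begin{thm}\label{thm:acyclic}
There is an operator $h$ of degree $-1$ on $D\g$, commuting with the
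automorphisms of $\g$, such that $dh+hd=1$. In particular, $D\g$ is acyclic.
\end{thm}

We prepare the proof by two statements about the leading part of $d$, the
derivation $\partial$ of $\LL$ defined by $\partial i(x)=\frac12[i(x),i(x)]$.
A subscript $w$ will denote the component of weight $w$.

\subsection{The linearized complex}
Let $T$ be the free unital associative algebra on the same generators $\I(u)$.
It acts on $\LL$, with $\I(u)$ acting by $[\I(u),\cdot\,]$. Let $E$ be the free
left $T$-module on $S\g\otimes\g$. We write its generators as $\J(u,y)$, give
$\J(u,y)$ the degree and the weight of $\I(uy)$, and put
$j(x,y)=\sum_{k\geq0}\J(x^k,y)$. Define $\partial$ on $T$ and on $E$ by the
Leibniz rule and the formulas
\begin{equation}\label{eq:E}
 \partial i(x)=i(x)^2,\qquad \partial j(x,y)=i(x)\,j(x,y).
\end{equation}
Then $\partial^2=0$, because $\partial^2i=i^2\,i-i\,i^2$ and
$\partial^2j=i^2\,j-i\,ij$. Since $\frac12[i,i]=i^2$ in $T$, the natural map
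$\LL\to T$ commutes with $\partial$, and $\LL$ is a differential $T$-module.

There are maps in both directions between $\LL$ and $E$, preserving degree and
weight. Let $\delta:\LL\to E$ be the derivation, and $\varepsilon:E\to\LL$ the
$T$-linear map, given on the free generators by
$$
 \delta\, i(x)=j(x,x),\qquad
 \varepsilon\, j(x,y)=\frac{d}{dr}\Big|_{r=0}\,i(x+ry).
$$
Here the derivation rule is
$\delta[a,b]=a\,\delta b-(-1)^{|a||b|}\,b\,\delta a$.

\begin{prop}\label{prop:retract}
The maps $\delta$ and $\varepsilon$ commute with $\partial$, and
$\varepsilon\delta$ is multiplication by $w$ on $\LL_w$.
\end{prop}

\begin{proof}
The maps $\partial\delta-\delta\partial$ and $\varepsilon\delta$ are
derivations, as is multiplication by the weight. The map
$\partial\varepsilon-\varepsilon\partial$ is $T$-linear in the graded sense. It
is therefore enough to check the three claims on generators:
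\begin{align*}
 \delta\partial\, i(x)&=\tfrac12\,\delta[i(x),i(x)]=i(x)\,j(x,x)
   =\partial\delta\, i(x),\\
 \partial\varepsilon\, j(x,y)
   &=\frac{d}{dr}\Big|_{r=0}\tfrac12[i(x+ry),i(x+ry)]
   =[i(x),\varepsilon j(x,y)]=\varepsilon\partial\, j(x,y),\\
 \varepsilon\delta\, i(x)&=\frac{d}{dr}\Big|_{r=0}\,i(x+rx)
   =\sum_{k\geq1}k\,\I(x^k).\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{prop:E}
Let $E^+\subset E$ be the submodule generated by the $\J(u,y)$ with
$u\in S^+\g$. For $w\geq2$, define $\kappa$ on $E_w$ by $\kappa(E^+_w)=0$ and
$$
 \kappa\bigl(a\,\I(u)\,\J(1,y)\bigr)=(-1)^{|a|}\,a\,\J(u,y),\qquad a\in T.
$$
Then $\partial\kappa+\kappa\partial=1$ on $E_w$.
\end{prop}

\begin{proof}
For $u\in S^+\g$, equation \eqref{eq:E} gives
$$
 \partial\bigl(a\,\J(u,y)\bigr)\equiv(-1)^{|a|}\,a\,\I(u)\,\J(1,y)\pmod{E^+}.
$$
Every nonempty word in $T$ has a last letter, so for $w\geq2$ this formula is an
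isomorphism $E^+_w\to E_w/E^+_w$. Thus $E_w=E^+_w\oplus\partial E^+_w$. On
$E^+_w$ we have $\kappa=0$ and $\kappa\partial=1$. Hence
$\partial\kappa+\kappa\partial$ is the identity on both summands.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:acyclic}]
Put $h_0\,l(x)=\I(x)$, $h_0\,\I(x)=0$, and
$$
 h_0=\frac1w\,\varepsilon\kappa\delta\quad\text{on }\LL_w,\quad w\geq2.
$$
By the two propositions,
\begin{equation}\label{eq:harrison}
 \partial h_0+h_0\partial=1\quad\text{on }\LL_w,\quad w\geq2.
\end{equation}
The operator $R=1-dh_0-h_0d$ commutes with $d$. It vanishes in weights $0$ and
$1$, since $d\,\I(x)=l(x)$. In weights $w\geq2$ it equals
$-(d-\partial)h_0-h_0(d-\partial)$, and so lowers the weight by one, as
$d-\partial$ does by \eqref{eq:d}. Therefore $h=h_0(1+R+R^2+\cdots)$ is a finite
sum on each element, and
$$
 dh+hd=(1-R)(1+R+R^2+\cdots)=1.
$$
All the maps used commute with the automorphisms of $\g$.
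\end{proof}

\begin{rem}
Equation \eqref{eq:harrison} shows that $H(\LL,\partial)=\LL_1\cong\g$, which is
Proposition 5 of \cite{AS}. As an example, take $z=[\I(x),\I(x^2)]$. Then
$\delta z=\I(x)\J(x,x)+\I(x^2)\J(1,x)$ and $\kappa\delta z=\J(x^2,x)$. Hence
$h_0z=\I(x^3)$, and indeed $d\,\I(x^3)=z$.
\end{rem}

\section{The groups $DG(M)$ and $D_pG(M)$}

In this section we apply $h$ to current groups. From now on $G$ is a connected
Lie group with Lie algebra $\g$, and $p\in(S^n\g^*)^\g$ with $n\geq2$.

\subsection{The group $DG(M)$}
Let $B$ be either the de Rham algebra $\Omega(M)$ or the Weil algebra $W\g$. The
latter is freely generated by the components of $\g$-valued elements $\theta$
and $t$ of degrees $1$ and $2$, with $d\theta=t-\frac12[\theta,\theta]$ and
$dt=-[\theta,t]$. We filter the DGLA $B\otimes D\g$ by
$\F^m=B^{\geq m}\otimes D\g$, and complete it when $B=W\g$. The operator
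$h(b\otimes z)=(-1)^{|b|}b\otimes hz$ again satisfies $dh+hd=1$. It preserves
the filtration and commutes with pullback of forms.

\begin{rem}
In particular, $h$ inverts the map $d$ from
$\CA(M,D\g)=(\Omega(M)\otimes D\g)^{-1}/\text{exact}$ to
$\SA(M,D\g)=(\Omega(M)\otimes D\g)^0_{\rm closed}$.
\end{rem}

The elements $e^u$ with $u\in(B\otimes\LL)^0\subset\F^1$ form a group under the
Campbell--Hausdorff product. For $B=\Omega(M)$ we take its semi-direct product
with $G(M)=C^\infty(M,G)$, and write the elements as $\gamma=e^ug$. These groups
act on the right on elements of degree one by gauge transformations
$a^\gamma=\Ad_\gamma^{-1}a+\gamma^{-1}d\gamma$, where $g^{-1}dg$ is identified
with $l(g^{-1}dg)$ and
\begin{equation}\label{eq:dexp}
 e^{-u}de^u=\frac{1-e^{-\ad_u}}{\ad_u}\,du.
\end{equation}
The action preserves the flatness equation $da+\frac12[a,a]=0$.

By definition, $DG(M)$ consists of the $\gamma=e^ug$ with
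$\gamma^{-1}d\gamma=0$, so it is the stabilizer of $0$. The operator in
\eqref{eq:dexp} is invertible. Hence the kernel of the projection
$DG(M)\to G(M)$ consists of the $e^u$ with $du=0$.

The next statement is Theorem 3 of \cite{AS}. We obtain it from $h$ by the usual
successive approximation of deformation theory (compare \cite{GM}).

\begin{prop}\label{prop:Phi}
There is an invariant element $\varphi\in(W\g\otimes\LL)^0$ such that
$\Phi=e^\varphi$ satisfies $\Phi^{-1}d\Phi=l(\theta)-i(t)$.
\end{prop}

\begin{proof}
The element $l(\theta)-i(t)\in\F^1$ is flat, as one sees by subtracting the
equations
$$
 d\,l(\theta)=l(t)-\tfrac12[l(\theta),l(\theta)],\qquad
 d\,i(t)=l(t)-[l(\theta),i(t)]+\tfrac12[i(t),i(t)].
$$
If $a\in\F^m$ is flat and $\gamma=e^{-ha}$, then modulo $\F^{2m}$
$$
 a^\gamma\equiv a-dha=h\,da=-\tfrac12h[a,a]\equiv0.
$$
Repeating this step gives a convergent product of invariant gauge
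transformations which takes $l(\theta)-i(t)$ to $0$. Let $\Phi$ be its inverse.
\end{proof}

A connection $A\in\Omega^1(M)\otimes\g$ with curvature $F_A$ defines a
homomorphism $W\g\to\Omega(M)$ by $\theta\mapsto A$, $t\mapsto F_A$. The image
$\Phi(A)$ of $\Phi$ takes $0$ to $l(A)-i(F_A)$, and $g\in G(M)$ takes this
element to $l(A^g)-i(F_{A^g})$, where $A^g=\Ad_g^{-1}A+g^{-1}dg$. Thus, as in
\cite{AS},
$$
 \mu(g,A)=\Phi(A)\,g\,\Phi(A^g)^{-1}
$$
is an element of $DG(M)$ lying over $g$. The map $g\mapsto\mu(g,0)$ commutes
with pullbacks and sends $1$ to $1$.

\subsection{The group $D_pG(M)$}
Define a linear form $\lambda$ on $D\g$ by $\lambda(\I(x^n))=p(x)$, letting it
vanish on $\g$, on $[\LL,\LL]$ and on the generators of weight other than $n$.
Since $p$ is invariant, $\lambda$ is $G$-invariant and vanishes on all brackets.
By \eqref{eq:d}, it also vanishes on the image of $d$. The DGLA $D_p\g$ is the
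direct sum of graded Lie algebras $D\g\oplus\R c$, where $c$ is closed of degree
$2-2n$, with differential $d_pz=dz+\lambda(z)c$ for $z\in D\g$. The group
$D_pG(M)$ is defined like $DG(M)$, with $\LL\oplus\R c$ and $d_p$ in place of
$\LL$ and $d$.

Put $\lambda(b\otimes z)=(-1)^{|b|}\lambda(z)\,b$, so that $d\lambda=-\lambda d$,
and define
$$
 \chi(e^ug)=\lambda(u)\in B^{2n-1}.
$$
Since $\lambda$ is $G$-invariant and vanishes on $\g$ and on brackets, the
Campbell--Hausdorff formula and \eqref{eq:dexp} give
\begin{equation}\label{eq:chi}
 \chi(\gamma\gamma')=\chi(\gamma)+\chi(\gamma'),\qquad
 d\chi(\gamma)=-\lambda(\gamma^{-1}d\gamma).
\end{equation}

\begin{prop}\label{prop:DpG}
The group $D_pG(M)$ is the subgroup of the direct product
$DG(M)\times\Omega^{2n-2}(M)$ formed by the pairs $(\gamma,\alpha)$ with
$d\alpha+\chi(\gamma)=0$. The element $e_p=\chi(\Phi)\in(W\g)^\g$ satisfies
$de_p=p(t)$, and
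\begin{equation}\label{eq:chimu}
 \chi\bigl(\mu(g,A)\bigr)=e_p(A)-e_p(A^g).
\end{equation}
\end{prop}

\begin{proof}
Let $\hat\gamma=\gamma\,e^{\alpha\otimes c}$ with $\gamma=e^ug$. As $c$ is
central, \eqref{eq:dexp} gives
$$
 \hat\gamma^{-1}d_p\hat\gamma
 =\gamma^{-1}d\gamma+\bigl(\chi(\gamma)+d\alpha\bigr)\otimes c.
$$
This proves the first claim. The other two follow from \eqref{eq:chi}, since
$\lambda(i(t))=p(t)$.
\end{proof}

Let $\eta_p\in\Omega^{2n-1}(G)$ be the value of $e_p$ on the left-invariant
Maurer--Cartan form. This closed form is the transgression of $p$. Its
cohomology class does not depend on the choice of a primitive of $p$, because
$W\g$ has no cohomology in positive degrees. For $A=0$, equation
\eqref{eq:chimu} becomes
\begin{equation}\label{eq:eta}
 \chi\bigl(\mu(g,0)\bigr)=-g^*\eta_p.
\end{equation}

\subsection{Torsors and the Chern--Weil class}
By \eqref{eq:chi}, the form $\chi(\gamma)$ is closed for $\gamma\in DG(M)$.
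Proposition \ref{prop:DpG} and the Poincar\'e lemma then show that the sheaf
$D_pG$ is a central extension of the sheaf $DG$ by
$\Omega^{2n-2}_{\rm closed}$. The obstruction to lifting a $DG$-torsor thus lies
in $H^2(M,\Omega^{2n-2}_{\rm closed})$. We identify this group with
$H^{2n}(M,\R)$ by the usual \v Cech--de Rham connecting isomorphisms
\begin{equation}\label{eq:cech}
 H^{2n}(M,\R)\cong H^1(M,\Omega^{2n-1}_{\rm closed})
 \cong H^2(M,\Omega^{2n-2}_{\rm closed}).
\end{equation}

\begin{thm}\label{thm:torsor}
The projection $DG(M)\to G(M)$ induces a bijection between isomorphism classes
of $DG$-torsors and of principal $G$-bundles on $M$. The obstruction to lifting
a $DG$-torsor to $D_pG$ equals the Chern--Weil class ${\rm cw}(p)$ of the
corresponding bundle.
\end{thm}

\begin{proof}
Given a bundle with transition functions $g_{ij}$, choose a connection, with
local forms $A_j=A_i^{g_{ij}}$. Then $\mu(g_{ij},A_i)$ is a $DG$-cocycle over
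$g_{ij}$. This proves surjectivity.

Let $\gamma_{ij}$ and $\gamma'_{ij}$ be two $DG$-cocycles on a common cover
whose bundles are isomorphic. Every $G$-valued function lifts to $DG$, so we may
assume that both lie over the same $g_{ij}$. Then
$\gamma'_{ij}=e^{u_{ij}}\gamma_{ij}$ with closed $u_{ij}\in\F^m$, for some
$m\geq1$. The components $v_{ij}$ of form degree $m$ of the $u_{ij}$ take values
in the closed elements of $D\g$, and $v_{ik}=v_{ij}+\Ad_{g_{ij}}v_{jk}$. Choose
a partition of unity $\rho_k$ and put $v_i=\sum_k\rho_kv_{ik}$. Then
$v_{ij}=v_i-\Ad_{g_{ij}}v_j$ and $dv_i\in\F^{m+1}$. The closed elements
$u_i=dhv_i=v_i-h\,dv_i$ agree with $v_i$ modulo $\F^{m+1}$. Replacing
$\gamma'_{ij}$ by the equivalent cocycle $e^{-u_i}\gamma'_{ij}e^{u_j}$ therefore
raises $m$ by one. Once $m>\dim M$, the two cocycles coincide. This proves
injectivity.

To compute the obstruction we may now take $\gamma_{ij}=\mu(g_{ij},A_i)$ on a
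good cover. By Proposition \ref{prop:DpG}, its lifts are given by forms
$\alpha_{ij}$ with $d\alpha_{ij}=e_p(A_j)-e_p(A_i)$. The obstruction is the
class of $\alpha_{jk}-\alpha_{ik}+\alpha_{ij}$. Since $de_p(A_i)=p(F_{A_i})$,
this is the image of ${\rm cw}(p)$ under \eqref{eq:cech}.
\end{proof}

\section{Central extensions over spheres}

In this section we compare the groups of paths which integrate $\CA(M,D\g)$ and
$\CA(M,D_p\g)$. Their definition is taken from \cite{AS}; see also
\cite{LMNS,Vizman}.

Let $I=[0,1]$, and let $(s,r)$ be the coordinates on $I^2$. Restriction to a
face always means pullback. A \emph{path} is an element of $DG(M\times I)$ equal
to $1$ at $s=0$. A \emph{null-homotopy} of a path $\gamma$ is an element of
$DG(M\times I^2)$ equal to $\gamma$ on the face $r=1$ and to $1$ on the other
three faces. Two paths are homotopic with fixed endpoints exactly when their
ratio is null-homotopic, and $\widetilde{DG}(M)$ is the group of paths modulo
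null-homotopic ones. The group $\widetilde{D_pG}(M)$ is defined in the same way.
Let $\Pi:\pi_{2n-1}(G)\to\R$ be the homomorphism given by integrating $\eta_p$.

\begin{thm}\label{thm:sphere}
The projection $\widetilde{D_pG}(S^{2n-3})\to\widetilde{DG}(S^{2n-3})$ is
surjective. Its kernel is central and isomorphic to $\R/\im(\Pi)$.
\end{thm}

\begin{proof}
Write $\Sigma=S^{2n-3}$ and fix a volume form $\nu$ on it. Orient
$\Sigma\times I$ by $ds\wedge\nu$ and $X=\Sigma\times I^2$ by
$dr\wedge ds\wedge\nu$. There are no nonzero $(2n-1)$-forms on $\Sigma\times I$.
By Proposition \ref{prop:DpG}, a path in $D_pG$ is therefore an arbitrary pair
$(\gamma,\alpha)$ of a path in $DG$ and a top form on $\Sigma\times I$. So the
projection is surjective, and the paths $(1,\alpha)$ are central.

Let $\Gamma$ be a null-homotopy of $\gamma$, and write
$\chi(\Gamma)=f\,dr\wedge ds\wedge\nu$. The form
$\beta=-\bigl(\int_0^rf\,dr\bigr)\,ds\wedge\nu$ satisfies
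$d\beta+\chi(\Gamma)=0$ and restricts to zero on all faces except $r=1$. Hence
$(\Gamma,\beta)$ is a null-homotopy of a path $(\gamma,\alpha_\Gamma)$ with
\begin{equation}\label{eq:stokes}
 \int_{\Sigma\times I}\alpha_\Gamma=-\int_X\chi(\Gamma).
\end{equation}
It follows that the kernel consists of the classes of the paths $(1,\alpha)$.

If $\int\alpha=0$, then $\alpha=d\xi$ for a form $\xi$ restricting to zero at
$s=0,1$, since $\Sigma\times I$ is connected. In this case $(1,d(r\xi))$ is a
null-homotopy of $(1,\alpha)$. So the class of $(1,\alpha)$ depends only on
$\int\alpha$, and the kernel is $\R/\Lambda$ for a subgroup $\Lambda$. This
subgroup consists of the numbers $-\int_X\chi(\Gamma)$, where $\Gamma\in DG(X)$
equals $1$ on $\partial X$. Indeed, such numbers lie in $\Lambda$ by
\eqref{eq:stokes}, and Stokes' theorem applied to a null-homotopy of
$(1,\alpha)$ gives the converse.

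Such an element $\Gamma$ lies over a map $g:X\to G$ equal to $1$ on
$\partial X$, and every such map occurs, for $\Gamma=\mu(g,0)$. In general
$\Gamma=e^u\mu(g,0)$, where $u$ is closed and restricts to zero on $\partial X$.
Then $\chi(e^u)=\lambda(dhu)=-d\lambda(hu)$ has integral zero, because $hu$ also
restricts to zero on $\partial X$. By \eqref{eq:eta},
$$
 \Lambda=\Bigl\{\int_Xg^*\eta_p\;;\ g:X\to G,\ g|_{\partial X}=1\Bigr\}.
$$
Embed $X$ in $S^{2n-1}$ as a tubular neighbourhood of $S^{2n-3}$. Extending $g$
by $1$ shows that $\Lambda\subset\im(\Pi)$. Conversely, every class in
$\pi_{2n-1}(G)$ has a smooth representative equal to $1$ outside a small ball in
the interior of $X$. Thus $\Lambda=\im(\Pi)$.
\end{proof}

\end{document}
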